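\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of clustering consistency\\[4pt]
for Dirichlet process mixtures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ascolani, Lijoi, Rebaudo and Zanella showed that a Dirichlet process mixture
with a random concentration parameter learns the number of components of a
completely separated location mixture with bounded support, and that it fails
to do so when the parameter is fixed. We give a short and self-contained proof
of their theorem. An inequality of Le Cam reduces the problem to bounding one
prior probability, and the bound follows by counting partitions. The argument
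needs none of the original regularity and moment conditions on the prior of the
concentration parameter: consistency holds if and only if zero belongs to the
support of that prior.
\end{abstract}

\noindent{\bf Key Words}: Bayesian nonparametrics; Clustering; Concentration
parameter; Dirichlet process mixture; Le Cam's inequality; Posterior
consistency.

\section{Introduction}

The Dirichlet process \citep{Ferguson} is a prior on discrete distributions,
indexed by a baseline distribution $Q_0$ and a concentration parameter
$\alpha>0$. Using it to mix a density kernel gives the Dirichlet process
mixture \citep{Lo}. Observations that share a latent parameter form a cluster,
so one may ask whether the posterior finds the right number of clusters when
the data come from a finite mixture. For fixed $\alpha$, \citet{MH13,MH14}
showed that it typically does not.

In applications $\alpha$ is usually given a prior \citep{EW}. \citet{ALRZ}
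discovered that this can restore consistency. Their main theorem concerns
location kernels with bounded support and true components whose supports are
disjoint. Its proof, the only one we know of, passes through fifteen auxiliary
results. It bounds likelihood ratios from below through extreme order
statistics, at the cost of a factor $(\log n)^{1/2}$. It then offsets this loss
with incomplete Gamma function bounds on all the conditional moments of
$\alpha$.

Here we prove the theorem without either step. The idea is to keep only one
feature of the data, namely the component support in which each observation
lies. A cluster whose location is not a true one puts mass outside these
supports, and so it is hard, already under the prior, to reproduce this feature
with superfluous clusters. A total variation inequality transfers that fact to
the posterior and loses only a constant factor. Consequently no rate of
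convergence for $\alpha$ is needed, and the conditions on its prior reduce to a
single one, which is also necessary.

\section{The model and its random partition}

The model is
\begin{equation}\label{model}
X_i\mid\theta_i\overset{\rm ind}{\sim}k(\cdot\mid\theta_i),\qquad
\theta_i\mid\tilde P\overset{\rm iid}{\sim}\tilde P,\qquad
\tilde P\mid\alpha\sim\mathrm{DP}(\alpha,Q_0),\qquad \alpha\sim\pi,
\end{equation}
where $Q_0$ has no atoms and $\pi$ is any probability measure on $(0,\infty)$.
The symbols $\pr$ and $E$ always refer to \eqref{model}. Ties among
$\theta_1,\dots,\theta_n$ split $\{1,\dots,n\}$ into $K_n$ blocks. Write
$\tau_s(n)$ for the set of partitions with $s$ blocks and
$\alpha^{(n)}=\alpha(\alpha+1)\cdots(\alpha+n-1)$. Then \citep{Antoniak}
\begin{equation}\label{eppf}
\pr(A\mid\alpha)=\frac{\alpha^s}{\alpha^{(n)}}\prod_{h=1}^s(|A_h|-1)!
\qquad(A=\{A_1,\dots,A_s\}\in\tau_s(n)),
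\end{equation}
and, given $A$ and $\alpha$, the parameters of the blocks are independent draws
from $Q_0$. Hence
\begin{equation}\label{post}
\pr(A\mid x_{1:n})\propto\pr(A)\prod_{h=1}^s m(x_{A_h}),\qquad
m(x_B)=\int\prod_{i\in B}k(x_i\mid\theta)\,Q_0(\dd\theta).
\end{equation}
We shall also use that, for fixed $x,y>0$,
\begin{equation}\label{euler}
x^{(n)}/y^{(n)}=O(n^{x-y})\qquad(n\to\infty),
\end{equation}
which follows from Euler's formula $x^{(n)}\sim n!\,n^{x-1}/\Gamma(x)$.

The data are independent draws from the distribution $P$ with density
$\sum_{j=1}^t p_j\,k(\cdot\mid\theta_j^*)$, where $t\ge1$ and every $p_j$ is
positive. Equivalently, labels $z_i\in\{1,\dots,t\}$ are drawn independently
with probabilities $p_1,\dots,p_t$, and $X_i$ is drawn from
$k(\cdot\mid\theta^*_{z_i})$. The law of the whole data sequence is denoted by
$P^{(\infty)}$.

\section{Main consistency result}\label{sec:main}

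Let $k(x\mid\theta)=g(x-\theta)$ for a density $g$ on the real line. We assume
that, for some positive constants $\lambda,M,U,L,\eta$,
\begin{enumerate}
\item[$B1$.] $\lambda\le g\le M$ on an interval $[a,b]$, and $g=0$ outside it;
\item[$B2$.] $g$ has a bounded derivative on $(a,b)$;
\item[$B3$.] $Q_0$ has a Lebesgue density $q_0\le U$;
\item[$B4$.] $q_0\ge L$ on $[\theta_j^*-\eta,\theta_j^*+\eta]$ for every $j$.
\end{enumerate}
Following \citet{ALRZ}, we call $\theta^*=(\theta^*_1,\dots,\theta^*_t)$
\emph{completely separated} if $|\theta^*_j-\theta^*_l|>b-a$ whenever
$j\ne l$.

\begin{Thm}\label{main}
Assume $B1$--$B4$ and let $\theta^*$ be completely separated.
\begin{enumerate}
\item[\rm(i)] If $\pi\{(0,\epsilon]\}>0$ for every $\epsilon>0$, then
$\pr(K_n=t\mid X_{1:n})\to1$ in $P^{(\infty)}$-probability as $n\to\infty$.
\item[\rm(ii)] Otherwise there is $c>0$ such that, $P^{(\infty)}$-almost
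surely, $\pr(K_n=t\mid X_{1:n})\le1/(1+c)$ for every $n>t$.
\end{enumerate}
\end{Thm}

This contains both halves of Theorem 1 of \citet{ALRZ}. For consistency they
require $\pi$ to have a density ($A1$) that is comparable to a power of
$\alpha$ near zero ($A2$), and to have $s$-th moment at most a multiple of
$\rho^{-s}\Gamma(\nu+s+1)$ with $\rho$ large enough ($A3$). The lower bound in
$A2$ already implies the hypothesis of (i), which also allows Gamma priors of
any rate and priors with heavy tails. Their negative statement is the case
$\pi=\delta_{\alpha^*}$ of (ii).

The conditions on $g$ and $Q_0$ are theirs, in the form spelled out at the
start of their proof. There, strict positivity of $g$ on $[a,b]$ is given the
meaning $B1$ (their $T1$), as is automatic when $g$ is continuous on $[a,b]$.
Membership of $\theta_j^*$ in the ``interior support'' of $Q_0$ is given the
meaning $B4$ (their $T4$). The next example, which is not used in the proof of
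Theorem~\ref{main}, shows that the latter phrase cannot be understood in a
merely topological sense.

\begin{Prop}\label{example}
Let $t=1$ and $\theta^*_1=0$. Let $g$ be uniform on $[0,1]$, let
$q_0(\theta)\propto e^{-1/|\theta|}$ on $[-1,1]$, and let $\pi\{(0,1]\}>0$.
Then $\pr(K_n=1\mid X_{1:n})\to0$ in $P^{(\infty)}$-probability.
\end{Prop}

\section{Methodology and proof technique}\label{sec:method}

\subsection{From the posterior to a prior probability}

Throughout this section $B1$--$B4$ and complete separation are in force, and
constants may depend on $g$, $Q_0$ and $\theta^*$ only. The component supports
$S_j=[\theta_j^*+a,\theta^*_j+b]$ are disjoint. Let $S$ be their union and, if
$t\ge2$, let $\gamma>0$ be the smallest distance between two of them. For
$x\in S_j$ the interval $[x-b,x-a]$ contains $\theta_j^*$, so that
\begin{equation}\label{mzero}
m(x)\ge\lambda\,Q_0([x-b,x-a])\ge m_0:=\lambda L\min\{\eta,(b-a)/2\}
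\qquad(x\in S).
\end{equation}
In particular the posterior \eqref{post} is well defined on $S^n$.

Excluding $K_n<t$ is easy, and the real task is to exclude $K_n>t$. We do so
conditionally on the labels. Fix $z=(z_1,\dots,z_n)$ such that each class
$C_j=\{i:z_i=j\}$ has size $n_j\ge1$. Let $P_z$ be the true law of $X_{1:n}$
given these labels. It is carried by the box
$S_z=S_{z_1}\times\dots\times S_{z_n}$. Put
\[
v_n=\int\frac{\alpha^t}{\alpha^{(n)}}\,\pi(\dd\alpha),\qquad
w_z=\prod_{j=1}^t\frac{n_j!}{n_j^2}.
\]

\begin{Lem}\label{lecam}
There is a constant $V$ such that, for all such $z$ and all
$\delta\in(0,\eta]$,
\[
\int\pr(K_n>t\mid x_{1:n})\,P_z(\dd x_{1:n})\le
tV\delta+\frac{\pr(K_n>t,\,X_{1:n}\in S_z)}{(2L\delta)^t\,v_n\,w_z}.
\]
\end{Lem}

The denominator is a lower bound for the prior probability that the model picks
the true partition and places the $j$-th location within $\delta/n_j$ of
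$\theta^*_j$, for each $j$. The lemma is an instance of an inequality of
\citet{LeCam}; see also \citet[Chapter 6]{GV} and \citet{Kleijn}. We prove it
from scratch.

\subsection{The prior probability of superfluous clusters}

Let $\kappa_j(\theta)=\int_{S_j}k(x\mid\theta)\,\dd x$. Consider a block that
takes $r_j$ indices from each $C_j$, and write $r=(r_1,\dots,r_t)$ and
$|r|=r_1+\dots+r_t$. Under the model, its observations all fall in the
intervals prescribed by $z$ with probability
\[
u(r)=\int\prod_{j=1}^t\kappa_j(\theta)^{r_j}\,Q_0(\dd\theta).
\]

\begin{Lem}\label{block}
There is a constant $G_0$ such that
$(|r|-1)!\,u(r)\le G_0\prod_{j=1}^t r_j!\,(1+r_j)^{-2}$ for every $r\neq0$.
\end{Lem}

This bound is a product over the true components and has summable factors
$(1+r_j)^{-2}$. It can therefore be summed directly over partitions, which is
the main step towards the following estimate.

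\begin{Prop}\label{prior}
There is a constant $G$ such that, for all $n$ and $z$ as above, all $\alpha>0$
and all $\epsilon\in(0,1]$,
\[
\pr(K_n>t,\,X_{1:n}\in S_z\mid\alpha)\le
G\,w_z\left(\epsilon\,\frac{\alpha^t}{\alpha^{(n)}}
+\frac1{\epsilon^{(n)}}\right).
\]
\end{Prop}

After integration against $\pi$, the first term in brackets becomes
$\epsilon v_n$. The second is $o(v_n)$ as soon as $\pi$ charges
$(0,\epsilon/2]$. This is the only place where a property of $\pi$ enters the
proof of consistency.

\section{Discussion}

Several ingredients come from earlier work. Besides Le Cam's inequality, the
estimate in Lemma~\ref{block} for a block contained in one class is the
computation in Lemma S.8 of \citet{ALRZ}. Their Lemmas 3 and S.10 also group
partitions by block sizes and bound a convolution of inverse squares; we
replace their induction by the standard device of isolating the largest part.
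Part (ii) of Theorem~\ref{main} is proved by splitting off a singleton, as in
\citet{MH13,MH14} and \citet{ALRZ}. What we add is the reduction to the prior
probability of the box $S_z$, a product bound valid for every block, and a
treatment of $\alpha$ that needs neither rates nor moments.

The product bound also settles a point in Section S.5 of the arXiv version of
\citet{ALRZ}, where only refinements of $\{C_1,\dots,C_t\}$ are taken to have
positive likelihood. That is so when the true locations are more than $2(b-a)$
apart, but it does not follow from complete separation. For instance, with $g$
uniform on $[0,1]$ and $\theta^*=(0,1.5)$, the observations $0.9$ and $1.6$ can
share any location in $(0.6,0.9)$. Lemma~\ref{block} covers such blocks.

Our argument relies on a misplaced kernel losing mass outside $S$ at a linear
rate. It therefore says nothing about overlapping supports, kernels that tend
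to zero at an endpoint, or Gaussian kernels. For smooth positive location
kernels and a fixed, sufficiently large $\alpha$, \citet{Ascolani26} shows that
$K_n$ grows logarithmically under the posterior, by comparing prior
probabilities with a lower bound on the evidence. For Gaussian mixtures with
$\alpha$ tending to zero deterministically, see \citet{OhnLin}.

\section*{Supplementary material}
The proofs are given in full after the references.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
{\LARGE\bf Supplementary Materials}
\end{center}

\section*{Summary}
Sections S.1--S.3 prove the three statements of Section~\ref{sec:method}, and
Section S.4 deduces Theorem~\ref{main} from them. Section S.5 verifies the
example of Section~\ref{sec:main}.

\section{Proof of Lemma \ref{lecam}}

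\begin{proof}
The supports of $g$ and $g(\cdot-h)$ differ on a set of length at most $2|h|$,
and the mean value theorem applies on their intersection. Hence
\[
\int|g(x-h)-g(x)|\,\dd x\le V|h|,\qquad V=2M+(b-a)\sup|g'|.
\]
Let $F$ be the event, in model \eqref{model}, that the partition is
$\{C_1,\dots,C_t\}$ and that $|\theta_i-\theta_j^*|\le\delta/n_j$ for all $j$
and all $i\in C_j$. By \eqref{eppf} and $B4$,
\[
\pr(F)\ge v_n\prod_{j=1}^t(n_j-1)!\,\frac{2L\delta}{n_j}
=(2L\delta)^t\,v_n\,w_z .
\]
Total variation distance is subadditive over products. So on $F$ the law of
$X_{1:n}$ given $\theta_{1:n}$ is within distance
$\sum_j n_jV\delta/n_j=tV\delta$ of $P_z$. By averaging over $\theta_{1:n}$,
the same holds for the law of $X_{1:n}$ given $F$. The function
$\phi(x_{1:n})=\pr(K_n>t\mid x_{1:n})\,1_{S_z}(x_{1:n})$ takes values in
$[0,1]$, and therefore
\[
\int\phi\,\dd P_z\le tV\delta+E\{\phi(X_{1:n})\mid F\}
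\le tV\delta+\frac{E\{\phi(X_{1:n})\}}{\pr(F)} .
\]
This is the claim, since $P_z(S_z)=1$ and
$E\{\phi(X_{1:n})\}=\pr(K_n>t,\,X_{1:n}\in S_z)$.
\end{proof}

\section{Proof of Lemma \ref{block}}

\begin{proof}
Suppose first that $r_j$ is the only nonzero entry of $r$. The interval
$[\theta+a,\theta+b]$ either misses $S_j$ or has a piece of length
$|\theta-\theta_j^*|$ outside $S_j$. In both cases $B1$ gives
$\kappa_j(\theta)\le e^{-\lambda|\theta-\theta_j^*|}$. Thus
$u(r)\le2U/(\lambda r_j)$ by $B3$, and the claim holds with any
$G_0\ge8U/\lambda$.

Suppose now that $r$ has at least two nonzero entries. Wherever
$\prod_j\kappa_j(\theta)^{r_j}>0$, the interval $[\theta+a,\theta+b]$ meets two
of the supports. It then contains a whole gap between consecutive supports, so
that $\sum_j\kappa_j(\theta)\le1-\lambda\gamma$. For these $\theta$ the
multinomial theorem gives
\[
|r|!\prod_{j=1}^t\frac{\kappa_j(\theta)^{r_j}}{r_j!}
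\le\Big\{\sum_{j=1}^t\kappa_j(\theta)\Big\}^{|r|}
\le\prod_{j=1}^te^{-\lambda\gamma r_j}.
\]
Hence $|r|!\,u(r)\le\prod_jr_j!\,e^{-\lambda\gamma r_j}$, which suffices
because $(1+x)^2e^{-\lambda\gamma x}$ is bounded for $x\ge0$.
\end{proof}

\section{Proof of Proposition \ref{prior}}

\begin{proof}
Let $q=\pr(X_1\in S)$, which is positive by \eqref{mzero}. Unless $\theta$ is
one of the $\theta_j^*$, the kernel $k(\cdot\mid\theta)$ puts positive mass
outside $S$, so $q<1$. Set $\alpha_1=2t/(1-q)$.

\medskip\noindent\emph{The case $\alpha\le\alpha_1$.}
For $A\in\tau_s(n)$ let $r^h_j=|A_h\cap C_j|$. By \eqref{eppf},
\[
\pr(K_n=s,\,X_{1:n}\in S_z\mid\alpha)
=\frac{\alpha^s}{\alpha^{(n)}}\sum_{A\in\tau_s(n)}
\prod_{h=1}^s(|r^h|-1)!\,u(r^h).
\]
Each partition can be ordered in $s!$ ways, and a given table $(r_j^h)$ comes
from $\prod_j(n_j!/\prod_hr_j^h!)$ ordered partitions. When Lemma~\ref{block}
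is applied, the factorials $r_j^h!$ cancel, and the probability is at most
\[
\frac{(G_0\alpha)^s}{s!\,\alpha^{(n)}}\prod_{j=1}^t
\bigg\{n_j!\sum_{r_j^1+\dots+r_j^s=n_j}\ \prod_{h=1}^s
\frac1{(1+r_j^h)^2}\bigg\},
\]
where the $r_j^h$ run over nonnegative integers. In every term of the inner sum
some part is at least $n_j/s$. Choose its position in $s$ ways, bound its
factor by $(s/n_j)^2$, and sum over the other parts freely, using
$\sum_{l\ge1}l^{-2}<2$. This bounds the inner sum by
$s^32^{s-1}/n_j^2\le16^s/n_j^2$. With $H=16^tG_0$ we obtain
\[
\pr(K_n>t,\,X_{1:n}\in S_z\mid\alpha)
\le\frac{w_z}{\alpha^{(n)}}\sum_{s>t}\frac{(H\alpha)^s}{s!}
\le H^{t+1}e^{H\alpha_1}\,w_z\,\frac{\alpha^{t+1}}{\alpha^{(n)}} .
\]
The last fraction is at most $\epsilon\alpha^t/\alpha^{(n)}$ if
$\alpha\le\epsilon$, and at most $\alpha_1^{t+1}/\epsilon^{(n)}$ if
$\alpha>\epsilon$.

\medskip\noindent\emph{The case $\alpha>\alpha_1$.}
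Given $\alpha$ and the partition, the first observations of the blocks are
independent, and each lies in $S$ with probability $q$. Therefore
\[
\pr(X_{1:n}\in S^n\mid\alpha)\le E(q^{K_n}\mid\alpha)
=\frac{(q\alpha)^{(n)}}{\alpha^{(n)}}
\le\frac{(q\alpha_1)^{(n)}}{\alpha_1^{(n)}}\le\frac{G_1}{n^{2t}}
\]
for a constant $G_1$. The equality holds because \eqref{eppf}, with $q\alpha$
in place of $\alpha$, sums to one. The next step holds because each factor
$(q\alpha+i)/(\alpha+i)$ is nonincreasing in $\alpha$, and the last is
\eqref{euler}. The $n!/\prod_jn_j!$ rearrangements of $z$ give disjoint boxes
in $S^n$, which are equally likely by exchangeability. Since
$n!=1^{(n)}\ge\epsilon^{(n)}$, it follows that
\[
\pr(X_{1:n}\in S_z\mid\alpha)\le\frac{G_1\prod_jn_j!}{n^{2t}\,n!}
\le\frac{G_1w_z}{\epsilon^{(n)}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of {\rm(i)}]
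We first exclude $K_n<t$, for which we may assume $t\ge2$. Almost surely, each
of the $t$ intervals $[\theta_j^*+a,\theta_j^*+a+\gamma)$ eventually contains
an observation. Points in two different such intervals are more than $b-a$
apart, so a block containing both has zero marginal likelihood. Hence, almost
surely, $\pr(K_n<t\mid X_{1:n})=0$ for all large $n$.

Now fix $\delta\in(0,\eta]$ and $\epsilon\in(0,1]$. Integrate
Proposition~\ref{prior} against $\pi$ and insert the result in
Lemma~\ref{lecam}. For every $z$ in which all $t$ labels occur, this gives
\begin{equation}\label{final}
\int\pr(K_n>t\mid x_{1:n})\,P_z(\dd x_{1:n})\le
tV\delta+\frac{G}{(2L\delta)^t}
\left(\epsilon+\frac1{v_n\,\epsilon^{(n)}}\right).
\end{equation}
By the hypothesis on $\pi$ and \eqref{euler},
\[
v_n\,\epsilon^{(n)}\ge\frac{\epsilon^{(n)}}{(\epsilon/2)^{(n)}}
\int_{(0,\epsilon/2]}\alpha^t\,\pi(\dd\alpha)\to\infty .
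\]
The right-hand side of \eqref{final} does not depend on $z$, and all labels
occur with probability tending to one. Averaging over $z$ therefore yields
\[
\limsup_{n\to\infty}\int\pr(K_n>t\mid X_{1:n})\,\dd P^{(\infty)}
\le tV\delta+\frac{G\epsilon}{(2L\delta)^t}.
\]
Let $\epsilon\to0$ and then $\delta\to0$. Thus $\pr(K_n>t\mid X_{1:n})\to0$ in
mean, and so in probability.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $\pi\{[\alpha^*,\infty)\}=1$ for some $\alpha^*>0$. Let $n>t$ and
$x_{1:n}\in S^n$. In each $A\in\tau_t(n)$ choose a block $B$ with $|B|\ge2$.
For $i\in B$, let $A^i\in\tau_{t+1}(n)$ be the partition obtained by making $i$
a singleton. By \eqref{eppf}, $B1$ and \eqref{mzero}, respectively,
\[
\pr(A^i)\ge\frac{\alpha^*\,\pr(A)}{|B|-1},\qquad
m(x_{B\setminus\{i\}})\ge\frac{m(x_B)}{M},\qquad m(x_i)\ge m_0 .
\]
So \eqref{post} gives
$\sum_{i\in B}\pr(A^i\mid x_{1:n})\ge(\alpha^*m_0/M)\,\pr(A\mid x_{1:n})$.
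A partition with $t+1$ blocks equals $A^i$ for at most $t(t+1)$ pairs $(A,i)$,
because the pair is determined by naming the singleton and the block it left.
Summing over $A$, we find
\[
1-\pr(K_n=t\mid x_{1:n})\ge\pr(K_n=t+1\mid x_{1:n})
\ge c\,\pr(K_n=t\mid x_{1:n}),\qquad c=\frac{\alpha^*m_0}{Mt(t+1)} .
\]
Since all observations lie in $S$ almost surely, this proves (ii).
\end{proof}

\section{Proof of Proposition \ref{example}}

\begin{proof}
Let $h=n^{-1/2}$ and let $N$ be the number of observations in $(1-h,1]$. With
probability tending to one, $\min_iX_i\le n^{-3/4}$,
$\max_iX_i\ge1-n^{-3/4}$ and $1\le N\le2n^{1/2}$. We work on this event, with
$n>4$, and compare two unnormalized weights in \eqref{post}.

The partition with one block has weight at most
$Q_0([-n^{-3/4},n^{-3/4}])=O\{\exp(-n^{3/4})\}$. Consider instead the partition
that separates those $N$ observations from the rest. Restricting \eqref{eppf}
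to $\alpha\le1$ shows that its prior probability is at least a constant times
$(n-N-1)!/n!\ge n^{-N-1}$. Its two marginal likelihoods are at least
$Q_0([0,1/2])$ and $Q_0([-h,-h/2])$, and the latter is at least a constant
times $he^{-2/h}$. Its weight is therefore at least
$\exp\{-O(n^{1/2}\log n)\}$, so the ratio of the first weight to the second
tends to zero.
\end{proof}

\end{document}
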